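\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\be}{\mathbf e}

\title{On the validity and the failure of the hydrostatic approximation of the 3D Oldroyd-B model with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
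We find the threshold for the validity of the hydrostatic approximation of the 3D Oldroyd-B model with large data. If the solvent fraction $\theta$ exceeds $1/9$, we justify the approximation at rate $\eps$, on a time interval independent of $\eps$, for analytic data of any size and with no preparation of the stress. For any $\theta$ the same holds provided that the initial shear lies where the steady shear curve is increasing. If $\theta<1/9$ and the slip parameter satisfies $|b|<1$, the approximation is false in general. Exponentially small analytic changes of the initial stress then produce a continuum of different limit velocities. We compute these limits, and none of them solves the hydrostatic system.
\end{abstract}

\section{Introduction}

Let $\T=\R/2\pi\mathbb Z$, and let $\mathbb X$ be $\R^2$ or $\T^2$. In the thin strip $\mathbb X\times\eps\T$, the Oldroyd-B model with Reynolds number $\eps^{-2}$ and Weissenberg number $\eps$ reads
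\begin{equation}\label{OB}
\left\{\begin{aligned}
&\p_t\mathcal U+\mathcal U\cdot\nabla\mathcal U-\theta\eps^2\Delta\mathcal U+\nabla P=\dv\mathcal E,\qquad \dv\mathcal U=0,\\
&\p_t\mathcal E+\mathcal U\cdot\nabla\mathcal E+Q(\mathcal E,\nabla\mathcal U)+\eps^{-1}\mathcal E=2(1-\theta)\eps\,\D(\nabla\mathcal U).
\end{aligned}\right.
\end{equation}
Here $\mathcal U$ is the velocity, $P$ the pressure, $\mathcal E$ the symmetric elastic stress, and $(\nabla\mathcal U)_{ij}=\p_j\mathcal U_i$. If $\D(G)$ and $\mathbb W(G)$ denote the symmetric and skew parts of a matrix $G$, then
\[
Q(\tau,G)=b\big(\D(G)\tau+\tau\D(G)\big)+\tau\mathbb W(G)-\mathbb W(G)\tau .
\]
The parameters are the solvent fraction $\theta\in(0,1)$ and the slip parameter $b\in[-1,1]$. We put $\beta=1-\theta$ and $\sigma=1-b^2$.

The model goes back to Oldroyd \cite{Old}. For its Cauchy problem see Lions--Masmoudi \cite{LM} and Chemin--Masmoudi \cite{CM}. The limit of small Weissenberg number in a fixed domain, which is Newtonian, was studied by Molinet--Talhouk \cite{MT} and Bresch--Prange \cite{BP}. In a thin domain the shear rate is large and the limit is no longer Newtonian. Bayada--Chupin--Grec \cite{BCG} justified such a limit in a lubrication regime, under restrictions on the model and on the limit flow. When inertia survives in the limit, even the Newtonian equations are ill-posed in Sobolev spaces (Renardy \cite{Ren}). One therefore works with analytic or Gevrey data, see \cite{PZZ,GMV,LLT}. The scaling \eqref{OB} was introduced by Paicu--Yu--Zhu \cite{PYZ}. They derived the limit system and studied it for small data analytic in the horizontal variable. They also gave an $O(\eps)$ error estimate for well-prepared stress, under the hypothesis that the solutions of \eqref{OB} exist and remain uniformly small. In that regime the term $Q$ is a perturbation.

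Following \cite{PYZ}, we write $\mathcal U=U(t,x,y/\eps)$ with $U=(u^\eps,\eps v^\eps)$, $P=p^\eps(t,x,y/\eps)$ and $\mathcal E=\eps\tau^\eps(t,x,y/\eps)$. Let $\nabla_\eps=(\eps\nabla_x,\p_y)$, with the corresponding operators $\dv_\eps$ and $\Delta_\eps$, and let $\cD_U=u^\eps\cdot\nabla_x+v^\eps\p_y$. On $\Omega=\mathbb X\times\T$ we obtain
\begin{equation}\label{scaled}
\left\{\begin{aligned}
&\p_tU+\cD_UU-\theta\Delta_\eps U+\eps^{-1}\nabla_\eps p^\eps=\dv_\eps\tau^\eps,\qquad\dv_\eps U=0,\\
&\eps(\p_t+\cD_U)\tau^\eps+\tau^\eps+Q(\tau^\eps,\nabla_\eps U)=2\beta\,\D(\nabla_\eps U),\\
&(u^\eps,v^\eps,\tau^\eps)|_{t=0}=(u_0,v_0,\tau_0).
\end{aligned}\right.
\end{equation}
To leading order $\nabla_\eps U$ is the simple shear $w\otimes e_3$ with $w=\p_yu^\eps\in\R^2$. For such a shear the stress relaxes along the vector field
\begin{equation}\label{f}
f(\tau,w)=-\tau-Q(\tau,w\otimes e_3)+2\beta\,\D(w\otimes e_3)=-A(w)\big(\tau-\cT(w)\big).
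\end{equation}
The last equality defines the linear map $A(w)$ and the equilibrium stress $\cT(w)$. With $\Pi\tau=(\tau_{13},\tau_{23})$ one has $\Pi\cT(w)=\beta w/(1+\sigma|w|^2)$, see Appendix \ref{appA}. Denoting the average in $y$ by a bar, the formal limit of \eqref{scaled} is the hydrostatic system
\begin{equation}\label{hyd}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla_xu+v\p_yu+\nabla_xp=\p_y\Big(\theta\p_yu+\frac{\beta\,\p_yu}{1+\sigma|\p_yu|^2}\Big),\\
&\p_yp=0,\qquad\dv_xu+\p_yv=0,\\
&\p_t\bar v+\dv_x\overline{uv}=\dv_x\overline{\Pi\cT(\p_yu)},\qquad (u,v)|_{t=0}=(u_0,v_0).
\end{aligned}\right.
\end{equation}
The equation for $\bar v$ is the average of the vertical momentum equation, see Remark \ref{rem-mean}.

The total shear stress in \eqref{hyd} has modulus $\Sigma(|\p_yu|)$, where
\[
\Sigma(r)=\theta r+\frac{\beta r}{1+\sigma r^2},\qquad \Sigma'(r)=\theta+\beta\,\frac{1-\sigma r^2}{(1+\sigma r^2)^2}.
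\]
If $|b|=1$, then $\Sigma'=1$. If $|b|<1$, the minimum of $\Sigma'$ is $(9\theta-1)/8$ and is attained at $\sigma r^2=3$. For $\theta<1/9$ the function $\Sigma'$ is negative exactly on an interval $(r_-,r_+)$. This loss of monotonicity is classical in the study of planar shear flows. We refer to Guillop\'e--Saut \cite{GS}, Malkus--Nohel--Plohr \cite{MNP} and Nohel--Pego \cite{NP} for its role in stability, spurt and hysteresis. Our purpose is to show that it governs the three-dimensional hydrostatic limit.

Let $\cA_r$ be the space of analytic functions on $\Omega$ with norm $\|e^{r|D|}h\|_{L^2}$, where $D=(D_x,D_y)$. The first result justifies the approximation with no restriction on the size of the data.

\begin{thm}\label{th1}
Let $\theta\in(0,1)$, $b\in[-1,1]$ and $r_0,M>0$. Let $(u_0,v_0)\in\cA_{r_0}$ satisfy $\dv_xu_0+\p_yv_0=0$ and
\begin{equation}\label{mono}
\Sigma'(|\p_yu_0|)>0\quad\text{on }\Omega .
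\end{equation}
This condition is automatic if $\theta>1/9$ or $|b|=1$. Then there are $T,r,\eps_0,C>0$ with the following properties.

\textup{(i)} System \eqref{hyd} has a solution $(u,v)\in C([0,T];\cA_r)$. It is unique among the solutions that are bounded in some $\cA_{r'}$, $r'>0$.

\textup{(ii)} For every $\eps\le\eps_0$ and every symmetric $\tau_0$ with $\|\tau_0\|_{\cA_{r_0}}\le M$, system \eqref{scaled} has an analytic solution on $[0,T]$, and
\begin{equation}\label{rate}
\sup_{0\le t\le T}\Big\|\big(u^\eps-u,\ v^\eps-v,\ \tau^\eps-\cT(\p_yu)-\ell(t/\eps)\big)\Big\|_{\cA_r}\le C\eps .
\end{equation}
The initial layer $\ell(s)=e^{-sA(\p_yu_0)}\big(\tau_0-\cT(\p_yu_0)\big)$ satisfies $\|\ell(s)\|_{\cA_r}\le Ce^{-s/2}$.
\end{thm}

\begin{remark}\label{rem-mean}
In \cite{PYZ} the equation for $\bar v$ is replaced by the condition $\bar v=0$. This condition is propagated if $u_0$ is even and $v_0$ is odd in $y$, but not in general. The two formulations are equivalent up to a change of variables. Indeed, let $\p_th+\bar u\cdot\nabla_xh=\bar v$ with $h|_{t=0}=0$. Then $u'=u(t,x,y+h)$ and $v'=v(t,x,y+h)-\p_th-u'\cdot\nabla_xh$ solve the first two lines of \eqref{hyd}, and $\overline{v'}=0$.
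\end{remark}

The second result shows that \eqref{mono} cannot be dropped, and it identifies what happens instead. Let $|b|<1$, $\theta<1/9$ and $\mathbb X=\T^2$. For the spiral data
\begin{equation}\label{spiral}
u_0=W_0(\sin y,-\cos y),\qquad v_0=0,
\end{equation}
system \eqref{hyd} has the global analytic solution $u=W_*(t)(\sin y,-\cos y)$, $v=0$, where $W_*'=-\Sigma(W_*)$ and $W_*(0)=W_0$. For $\Sigma(r_+)<S<\Sigma(r_-)$ let $w_-(S)<r_-$ and $w_+(S)>r_+$ be the extreme roots of $\Sigma(w)=S$. For $0<\alpha<1$ define the increasing function $\Sigma_\alpha$ by
\begin{equation}\label{Sa}
\Sigma_\alpha\big(\alpha w_+(S)+(1-\alpha)w_-(S)\big)=S .
\end{equation}
This is the shear law of a fine mixture of two bands with volume fractions $\alpha$ and $1-\alpha$. We call a family of initial stresses $\tau_0^\eps$ \emph{almost prepared} if, for every $r>0$,
\[
\|\tau_0^\eps-\cT(\p_yu_0)\|_{\cA_r}\le e^{-1/\sqrt\eps}\quad\text{for all small }\eps .
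\]

\begin{thm}\label{th2}
Let $|b|<1$, $\theta<1/9$, and let $(u_0,v_0)$ be given by \eqref{spiral}. The solutions of \eqref{scaled} below are smooth and global.

\textup{(i)} For every $W_0\in(r_-,r_+)$ there is an almost prepared family such that
\[
\liminf_{\eps\to0}\big\|(\p_yu^\eps-\p_yu)|_{t=\eps^{1/4}}\big\|_{L^1(\Omega)}>0 .
\]

\textup{(ii)} There are $\alpha_0>0$ and $r_1>r_-$ with the following property. For every $W_0\in(r_-,r_1)$ and $\alpha\in[\alpha_0,2\alpha_0]$ there are $T>0$ and an almost prepared family such that
\[
u^\eps\to W_\alpha(t)(\sin y,-\cos y)\quad\text{uniformly on }[0,T]\times\Omega,
\]
where $W_\alpha'=-\Sigma_\alpha(W_\alpha)$ and $W_\alpha(0)=W_0$. The number $\Sigma_\alpha(W_0)$ is strictly decreasing in $\alpha$ and is smaller than $\Sigma(W_0)$. Hence these limits are pairwise distinct, and none of them solves \eqref{hyd}.
\end{thm}

\begin{remark}
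For $|b|<1$, the approximation is thus valid for all analytic data when $\theta>1/9$, and it fails when $\theta<1/9$. In the second case the spiral flows converge for $W_0\notin[r_-,r_+]$, by Theorem \ref{th1}, and fail to do so in general for $W_0\in(r_-,r_+)$. By Theorem \ref{th2}(ii), no limit equation can then determine the velocity from the limit of the initial data. We do not treat the borderline case $\min\Sigma'(|\p_yu_0|)=0$. Theorem \ref{th1} is local in time. Unlike \cite{PYZ} it assumes analyticity in $y$, which we use because the stress is transported by $v\p_y$ without diffusion.
\end{remark}

\begin{remark}
For large data the linearization of \eqref{scaled} has terms of size $\eps^{-1}$ which have no sign and are not controlled by analyticity. We bound the resolvent instead, by freezing the coefficients. At vertical frequencies of order $\eps^{-1/2}$ the dispersion relation factors into two cubics, and both are stable under \eqref{mono}. The analytic weight that decreases in time is the one of Chemin \cite{Ch}, also used in \cite{PZZ,PYZ}. In Theorem \ref{th2}, the passage from linear to nonlinear growth is in the manner of Grenier \cite{Gr}. The planar phase portrait that we need is known from \cite{MNP,NP}, and we include a short proof. Limits with frozen phase fractions occur in regularized forward-backward diffusion, see Novick-Cohen--Pego \cite{NCP} and Plotnikov \cite{Pl}.
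\end{remark}

We finish with some notation. The Fourier variable is $\Xi=(\xi,k)$, and $V_h$ is the horizontal part of a vector $V$. We set
\[
B(w)=\p_wf(\cT(w),w),\qquad H(\mu)=\Pi(\mu+A(w))^{-1}B(w),\qquad\Gamma(w)=-A(w)-\theta^{-1}B(w)\Pi .
\]
Thus $\Gamma(w)$ is the linearization of the relaxation at fixed total stress $\theta w+\Pi\tau$.

\section{The hydrostatic limit for large data: Proof of Theorem \ref{th1}}

In this section constants depend only on $u_0,v_0,r_0,M,\theta,b$, unless otherwise stated.

\subsection{Proof of Theorem \ref{th1}: The equations for the perturbation}

Put $w_0=\p_yu_0$, $A=A(w_0)$, $B=B(w_0)$, and
\[
U^0=(u_0,\eps v_0),\qquad\tau^0=\cT(w_0)+\ell(t/\eps).
\]
Then $\eps\p_t\tau^0=f(\tau^0,w_0)$. By Lemmas \ref{alg}(a) and \ref{comp}, there is $\bar r\in(0,r_0)$ such that $\cT(w_0)$ and $e^{s/2}\ell(s)$ are bounded in $\cA_{\bar r}$, uniformly for $s\ge0$. Likewise each of $A$, $B$ and $e^{s/2}e^{-sA}$ is a constant plus an element of $\cA_{\bar r}$, with uniform bounds.

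Since $\dv_\eps U=0$, we have $\nabla_\eps U=\p_yU_h\otimes e_3+\eps G_U$, where the entries of $G_U$ are fixed linear combinations of those of $\nabla_xU$. The stress equation becomes
\[
\eps\p_t\tau=f(\tau,\p_yU_h)+\eps\mathcal R(U,\tau),\qquad\mathcal R(U,\tau)=-\cD_U\tau-Q(\tau,G_U)+2\beta\,\D(G_U).
\]
Write $U=U^0+V$, $\tau=\tau^0+\psi$ and $Z=(V,\psi)$. Then \eqref{scaled} is equivalent to
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\p_tV-\theta\Delta_\eps V+\nabla_\eps\pi=\dv_\eps\psi+F,\qquad\dv_\eps V=0,\\
&\eps\p_t\psi+A\psi-B\p_yV_h+Q(\ell(t/\eps),\p_yV_h\otimes e_3)=g,\qquad Z|_{t=0}=0,
\end{aligned}\right.
\end{equation}
with
\begin{equation}\label{Fg}
F=F(Z)=-\cD_UU+\theta\Delta_\eps U^0+\dv_\eps\tau^0,\qquad g=g(Z)=-Q(\psi,\p_yV_h\otimes e_3)+\eps\mathcal R(U,\tau).
\end{equation}

Given $\rho>0$ and $L,\Lambda\ge1$, we introduce
\begin{equation}\label{weight}
\omega=L+|\Xi|,\qquad m=e^{\rho|\Xi|-\Lambda t\omega},\qquad 0\le t\le T\le\min\Big\{\frac{\rho}{2\Lambda},\frac1{\Lambda L}\Big\},
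\end{equation}
and the norms
\[
\|h(t)\|_j=\|m\,\omega^j\hat h(t)\|_{L^2},\qquad |V|_j=\|V\|_j+\eps^{-1}\|\overline{V_3}\|_{j-1}.
\]
Their $L^p(0,T)$ norms in time are denoted by $\|\cdot\|_{p,j}$ and $|\cdot|_{p,j}$. We measure solutions and sources by
\begin{align*}
\|Z\|_\cX&=|V|_{\infty,3}+\sqrt\eps\|\psi\|_{\infty,3}+\sqrt\Lambda\big(|V|_{2,7/2}+\sqrt\eps\|\psi\|_{2,7/2}\big)+\|(\nabla_\eps V,\psi)\|_{2,3}+\|\psi\|_{\infty,2},\\
\|F\|_\cF&=\inf_{F=F^1+F^2}\big(|F^1|_{1,3}+\Lambda^{-1/2}|F^2|_{2,5/2}\big),\\
\|g\|_\cG&=\|g\|_{\infty,2}+\inf_{g=g^1+g^2}\big(\|g^1\|_{2,3}+(\eps\Lambda)^{-1/2}\|g^2\|_{2,5/2}\big).
\end{align*}
The space $\cX$ consists of the pairs $Z$ with $\dv_\eps V=0$ and finite norm. The following estimate is the only place where \eqref{mono} is used. It is proved in Section \ref{sec-lin}.

\begin{lem}\label{linear}
There are constants $\rho_1,L,\Lambda_0,c_0,C_0$ such that, if $\rho\le\rho_1$, $\Lambda\ge\Lambda_0$, $\eps\Lambda\le c_0$ and $T$ satisfies \eqref{weight}, then \eqref{lin} has a unique solution in $\cX$ for all given $F\in\cF$ and $g\in\cG$. It satisfies
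\[
\|Z\|_\cX\le C_0\big(\|F\|_\cF+\|g\|_\cG\big).
\]
\end{lem}

\subsection{Proof of Theorem \ref{th1}: Existence on a uniform interval}

Fix $L$ as in Lemma \ref{linear}. If $V=(u',\eps v')$ and $\dv_\eps V=0$, then
\[
\|u'\|_j+\|v'\|_{j-1}\le C|V|_j,\qquad\overline{\cD_Vh}=\dv_x\overline{u'h}.
\]
The product law \eqref{prod} therefore gives, for $Z,Z'\in\cX$,
\begin{gather*}
|\cD_VV'|_{5/2}\le C\big(|V|_3|V'|_{7/2}+|V|_{7/2}|V'|_3\big),\\
\|\cD_V\psi'\|_{5/2}\le C\big(|V|_3\|\psi'\|_{7/2}+|V|_{7/2}\|\psi'\|_3\big),\qquad\|\cD_V\psi'\|_2\le C|V|_3\|\psi'\|_3,\\
\|Q(\psi,G)\|_j\le C\big(\|\psi\|_2\|G\|_j+\|\psi\|_j\|G\|_2\big).
\end{gather*}
We place the terms in the next two lines in the second summands of $\cF$ and $\cG$. This yields
\begin{gather*}
\|\cD_VV'\|_\cF+\eps\|\cD_V\psi'\|_\cG+\eps\|Q(\psi,G_{V'})\|_\cG\le C(\Lambda^{-1}+\sqrt\eps)\|Z\|_\cX\|Z'\|_\cX,\\
\eps\|G_V\|_\cG\le C\sqrt\eps\,\|Z\|_\cX .
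\end{gather*}
Using the first summand of $\cG$ we also get
\[
\|Q(\psi,\p_yV'_h\otimes e_3)\|_\cG\le C\|Z\|_\cX\|Z'\|_\cX .
\]
Since $\Lambda T\le1$, the pair $(U^0,\tau^0)$ is bounded in $\cX$ independently of $\Lambda$ and $\eps$. Hence, on the ball $\|Z\|_\cX\le\delta\le1$, the map $Z\mapsto(F(Z),g(Z))$ is Lipschitz with constant $C_1(\delta+\Lambda^{-1}+\sqrt\eps)$. Moreover
\[
\|F(0)\|_\cF+\|g(0)\|_\cG\le C_1(T+\eps).
\]
Choose $\delta$, then $\Lambda\ge\Lambda_0$, then $\eps_0\le c_0/\Lambda$, so that
\begin{equation}\label{contr}
C_0C_1(\delta+\Lambda^{-1}+\sqrt{\eps_0})\le\tfrac12,\qquad C_0C_1\eps_0\le\delta/4 .
\end{equation}
These choices do not depend on $\rho\le\rho_1$. Take $\rho=\rho_1$, and take $T=T_1$ satisfying \eqref{weight} and $C_0C_1T_1\le\delta/4$. By Lemma \ref{linear} and the contraction principle, \eqref{lin}--\eqref{Fg} has a solution $Z^\eps$ with $\|Z^\eps\|_\cX\le\delta$. In particular $(u^\eps,v^\eps,\tau^\eps)$ exists on $[0,T_1]$ and is bounded in $\cA_{\rho_1/2}$, uniformly in $\eps$ and $\tau_0$.

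\subsection{Completing the proof of Theorem \ref{th1}}

Fix one $\tau_0$. Apply to the momentum equation the orthogonal projection onto the fields with $\dv_\eps U=0$. This shows that $\p_tU$ is bounded in $\cA_{\rho_1/4}$. The vertical average of the third component of that equation is
\[
\p_t\bar v^\eps+\dv_x\overline{u^\eps v^\eps}-\theta\eps^2\Delta_x\bar v^\eps=\dv_x\overline{\Pi\tau^\eps}.
\]
Together with incompressibility, it shows that $\p_tv^\eps$ is bounded in $\cA_{\rho_1/5}$. Along a subsequence, $(u^\eps,v^\eps)\to(u,v)$ locally uniformly with all spatial derivatives, and $\tau^\eps\to\tau$ weakly. Since $f$ is affine in $\tau$, the stress equation gives $f(\tau,\p_yu)=0$, that is, $\tau=\cT(\p_yu)$. The field $(\nabla_xp^\eps,\eps^{-1}\p_yp^\eps)$ is bounded, so $\nabla_xp^\eps$ converges weakly to a horizontal gradient independent of $y$. Thus $(u,v)$ solves \eqref{hyd} on $[0,T_1]$.

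Now let $(u,v)$ be any solution of \eqref{hyd} that is bounded in some $\cA_{r'}$. By the equations and Lemma \ref{comp}, the functions $u$, $v$ and $\cT(\p_yu)$ are Lipschitz in time with values in $\cA_{r''}$, for some $r''\le\bar r$. We use the norms above with $\rho=\min\{\rho_1,r''/2\}$ and a smaller $T$. For any admissible $\tau_0$ put
\[
U^a=(u,\eps v),\qquad\tau^a=\cT(\p_yu)+\ell(t/\eps),\qquad Z^a=(U^a-U^0,\tau^a-\tau^0).
\]
Then $\|Z^a\|_\cX\le CT\le\delta$ if $T$ is small. The constants in the rest of this subsection may depend on $(u,v)$.

Insert $(U^a,\tau^a)$ in \eqref{scaled}, with the pressure $p+\eps\tau^a_{33}$. The residual in the horizontal momentum equation is $-\p_y\Pi\ell(t/\eps)+O(\eps)$. The residual in the vertical one is $O(\eps)$, and by the last line of \eqref{hyd} its vertical average equals
\[
-\eps\big(\theta\eps^2\Delta_x\bar v+\dv_x\overline{\Pi\ell}(t/\eps)\big).
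\]
Since $\ell(t/\eps)$ is $O(\eps)$ in $L^1_t$, the momentum residual $F^a$ satisfies $|F^a|_{1,3}\le C\eps$. The residual in the stress equation is
\[
g^a=\eps\p_t\cT(\p_yu)+Q\big(\ell(t/\eps),(\p_yu-w_0)\otimes e_3\big)-\eps\mathcal R(U^a,\tau^a).
\]
The middle term is $O(te^{-t/2\eps})$, so $\|g^a\|_{\infty,3}\le C\eps$.

Thus $Z^a$ solves \eqref{lin} with the sources $F(Z^a)+F^a$ and $g(Z^a)+g^a$. Both $Z^a$ and $Z^\eps$ lie in the ball of radius $\delta$, because the norm decreases with $\rho$ and $T$. Lemma \ref{linear} and \eqref{contr} give
\[
\|Z^\eps-Z^a\|_\cX\le\tfrac12\|Z^\eps-Z^a\|_\cX+C\eps .
\]
This proves \eqref{rate} with $r=\rho/2$.

The same argument shows that two analytic solutions of \eqref{hyd} with the same data agree for a short time. Decrease $T$ so that $\p_yu(t)$ satisfies \eqref{mono} for all $t\le T$. The argument can then be restarted at any time up to which the two solutions agree. This proves uniqueness, and Theorem \ref{th1} follows. \qed

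\subsection{Proof of Lemma \ref{linear}}\label{sec-lin}

Let $K$ be the closure of the range of $w_0$. It is compact, and $\Sigma'(|w|)>0$ on $K$, by \eqref{mono} and $\Sigma'(0)=1$. The constants $C$ in this proof do not depend on $\rho,L,\Lambda,\eps,T$.

\medskip\noindent$\bullet$ \underline{Frozen coefficients.}
For $\re\lambda\ge0$ put $\lambda_*=\lambda+\Lambda\omega$, $\mu=\eps\lambda_*$ and $\zeta=(\eps\xi,k)$. Let $P_\zeta$ be the orthogonal projection onto $\zeta^\perp$. The solution of the Stokes problem $(\lambda_*-\theta\Delta_\eps)V+\nabla_\eps\pi=\dv_\eps\psi$, $\dv_\eps V=0$, satisfies $\p_yV_h=-\cS\psi$, where $\cS$ has the symbol
\[
\cS\psi=\frac{k\,(P_\zeta\psi\zeta)_h}{\lambda_*+\theta|\zeta|^2},\qquad|\cS|\le\theta^{-1}.
\]
We claim that, for $\Lambda\ge\Lambda_0$,
\begin{equation}\label{frozen}
\big|(\mu+A(w)+B(w)\cS)^{-1}\big|\le C\qquad\text{for all }w\in K,\ \re\lambda\ge0,\ \xi\in\R^2,\ k\in\mathbb Z .
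\end{equation}
This is clear when $|\mu|\ge C_2$, with $C_2$ large. If $|\mu|\le C_2$, then $\eps|\xi|\le C_2/\Lambda$. For $k\ne0$ it follows that
\[
\cS=(\theta+z)^{-1}\Pi+O(\Lambda^{-1}),\qquad z=\lambda_*/k^2 .
\]
For $k=0$ we have $\cS=0$, and the same formula holds with $z=\infty$.

The pairs $(\mu,z)$ that occur lie in a compact set. It consists of the pairs with $|\mu|\le C_2$, $\re\mu\ge0$, and one of the following:
\[
z=\infty;\qquad\mu=0\text{ and }\re z\ge0;\qquad z=c\mu\text{ with }c\ge0 .
\]
On this set
\[
\det\big(\mu+A(w)+(\theta+z)^{-1}B(w)\Pi\big)=\det(\mu+A(w))\,\det\big(I+(\theta+z)^{-1}H(\mu)\big),
\]
and the right-hand side does not vanish, by Lemma \ref{alg}(a,b). By compactness the inverse is uniformly bounded. Taking $\Lambda_0$ large, we obtain \eqref{frozen}.

\medskip\noindent$\bullet$ \underline{Variable coefficients.}
Consider the operator $\mathcal M(\lambda)=\mu(D)+A+B\cS(D)$ on $L^2(\Omega)$, with domain $H^1$. The numerator of $\cS$ is homogeneous of degree two in $\zeta$. Its denominator has modulus at least $\Lambda L+\theta|\zeta|^2$. Therefore, as functions of $\Xi\in\R^3$, the symbols $\cS$ and $\mu$ are Lipschitz with constants $CL^{-1/2}$ and $\eps\Lambda$.

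Given $\eta>0$, choose finitely many smooth functions $\phi_i$, supported in balls of radius $\eta$ centred at points $w_i\in K$, with $\sum\phi_i^2=1$ on $K$. Put $\chi_i=\phi_i(w_0)$. Let $\mathcal M_i$ be the operator $\mathcal M$ with $w_0$ replaced by $w_i$. Then
\[
\mathcal M_i(\chi_i\psi)=\chi_i\mathcal M\psi+\chi_i\big((A(w_i)-A)\psi+(B(w_i)-B)\cS\psi\big)+[\mu,\chi_i]\psi+B(w_i)[\cS,\chi_i]\psi .
\]
We apply \eqref{frozen} and the commutator bound \eqref{comm2}, and sum the squares over $i$. The result is
\[
\|\psi\|_{L^2}\le C\|\mathcal M\psi\|_{L^2}+\big(C\eta+C_\eta(\eps\Lambda+L^{-1/2})\big)\|\psi\|_{L^2}.
\]
Fix $\eta$ small, and then take $L$ large and $c_0$ small. We get $\|\psi\|_{L^2}\le C\|\mathcal M(\lambda)\psi\|_{L^2}$ for $\re\lambda\ge0$. The operator is invertible for large real $\lambda$. By the method of continuity it is invertible on the whole half-plane, and its inverse is holomorphic and bounded.

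The Laplace transform and the Paley--Wiener theorem now give the following. If $\dv_\eps V=0$ and
\begin{equation}\label{model}
(\p_t+\Lambda\omega-\theta\Delta_\eps)V+\nabla_\eps\pi=\dv_\eps\psi,\qquad\eps(\p_t+\Lambda\omega)\psi+A\psi-B\p_yV_h=g,
\end{equation}
with zero initial data, then
\begin{equation}\label{core}
\|\psi\|_{L^2((0,T)\times\Omega)}\le C\|g\|_{L^2((0,T)\times\Omega)} .
\end{equation}

\medskip\noindent$\bullet$ \underline{The analytic weight.}
We have $\p_tm=-\Lambda\omega m$. So the energy estimate for the first line of \eqref{lin} reads
\begin{equation}\label{E1}
\|V\|_{\infty,3}+\sqrt\Lambda\|V\|_{2,7/2}+\|\nabla_\eps V\|_{2,3}\le C\big(\|\psi\|_{2,3}+\|F\|_\cF\big).
\end{equation}
Similarly, if $\eps\p_t\psi+\psi=g+g'$ and $\psi(0)=0$, then
\begin{equation}\label{E2}
\sqrt\eps\|\psi\|_{\infty,3}+\sqrt{\eps\Lambda}\|\psi\|_{2,7/2}+\|\psi\|_{2,3}\le C\big(\|g\|_\cG+\|g'\|_{2,3}\big).
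\end{equation}
For fixed $\eps$, the map $g'\mapsto\psi$ has small norm on short time intervals. Hence \eqref{lin} is uniquely solvable by iteration, and it remains to estimate the solution. Let $E(T)$ be the sum of the left-hand sides of \eqref{E1} and \eqref{E2}, and let $\mathcal N=\|F\|_\cF+\|g\|_\cG$.

Split $Z=Z^1+Z^2$, where $\eps\p_t\psi^1+\psi^1=g$, and $V^1$ solves the first line of \eqref{lin} with $\psi^1$ and $F$. By \eqref{E1} and \eqref{E2}, the corresponding norms of $Z^1$ are at most $C\mathcal N$. The pair $m\omega^3Z^2$ solves \eqref{model} with the right-hand side
\[
m\omega^3\big((I-A)\psi^1+B\p_yV^1_h-Q(\ell,\p_yV_h\otimes e_3)\big)-[m\omega^3,A]\psi^2+[m\omega^3,B]\p_yV_h^2 .
\]
By \eqref{comm1} and \eqref{E1}, the two commutators are bounded by $C(\rho+L^{-1})\|\psi^2\|_{2,3}$. They are absorbed in \eqref{core} once $\rho_1$ is small and $L$ is large. Using \eqref{E1} and \eqref{E2} again, we find
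\begin{equation}\label{almost}
E(T)\le C\mathcal N+C\|e^{-t/2\eps}\p_yV\|_{2,3}.
\end{equation}

\medskip\noindent$\bullet$ \underline{The initial layer.}
Estimate \eqref{E1} also applies to $e^{-t/2\eps}(V,\psi,F)$, since this factor only adds damping. Thus the last term of \eqref{almost} is at most $C\mathcal N+C\|e^{-t/2\eps}\psi\|_{2,3}$. All these bounds hold with $T$ replaced by any $t\le T$, and $\eps\|\psi(t)\|_3^2\le E(t)^2$. Therefore
\[
E(t)^2\le C\mathcal N^2+\frac C\eps\int_0^te^{-t'/\eps}E(t')^2\,dt' .
\]
Gronwall's lemma gives $E(T)\le C\mathcal N$.

\medskip\noindent$\bullet$ \underline{The remaining terms of the norm.}
The mean $\overline{V_3}$ solves
\[
(\p_t-\theta\eps^2\Delta_x)\overline{V_3}=\eps\dv_x\overline{\Pi\psi}+\overline{F_3}.
\]
The energy estimate in $\|\cdot\|_2$ gives
\[
\eps^{-1}\big(\|\overline{V_3}\|_{\infty,2}+\sqrt\Lambda\|\overline{V_3}\|_{2,5/2}\big)\le C\big(\|\psi\|_{2,3}+\|F\|_\cF\big)\le C\mathcal N .
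\]
Finally,
\[
\psi(t)=\frac1\eps\int_0^te^{-(t-t')A/\eps}\big(B\p_yV_h-Q(\ell,\p_yV_h\otimes e_3)+g\big)(t')\,dt' .
\]
The weight $m$ decreases in time, and multiplication by $e^{-sA}$ has norm at most $Ce^{-s/2}$ by \eqref{comm1}. Hence $\|\psi\|_{\infty,2}\le C(\|V\|_{\infty,3}+\|g\|_{\infty,2})\le C\mathcal N$. This proves the lemma. \qed

\section{Failure of the hydrostatic limit: Proof of Theorem \ref{th2}}

In this section $|b|<1$ and $\theta<1/9$. A real number $w$ is identified with the vector $(w,0)$.

\subsection{Proof of Theorem \ref{th2}: Reduction to a nonlocal ordinary differential equation}

For flows independent of $x$, with $v^\eps=0$ and $p^\eps=\eps\tau_{33}$, system \eqref{scaled} is exactly
\[
\p_tu^\eps=\p_y(\theta w+\Pi\tau),\qquad\eps\p_t\tau=f(\tau,w),\qquad w=\p_yu^\eps .
\]
Let $J$ be the rotation of $\R^2$ by $\pi/2$. We express $w$ and $\tau$ in the frame rotated about $e_3$ by the angle $y$, and we keep the same letters. The field $f$ commutes with this rotation. Put
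\[
k=\lceil\eps^{-2/3}\rceil,\qquad\kappa=\eps k^2\to\infty,\qquad s=t/\eps,\qquad z=ky,\qquad s_1=\eps^{-3/4}.
\]
We look for solutions that are $2\pi$-periodic in $z$. With a dot for $\p_s$ and $S=\theta w+\Pi\tau$, the equations become
\begin{equation}\label{fast}
\dot S=\mathcal KS+\Pi f(\tau,w),\qquad\dot\tau=f(\tau,w),\qquad\mathcal K=\theta\eps(k\p_z+J)^2 .
\end{equation}
Write $\langle h\rangle$ for the mean in $z$, $h^\sharp=h-\langle h\rangle$, and $W=\langle w\rangle$. The $L^1$ norm in $z$ is normalized. Averaging the equation $\theta\dot w=\mathcal KS$ gives
\begin{equation}\label{Weq}
\dot W=-\eps\langle S\rangle=-\eps\big(\theta W+\langle\Pi\tau\rangle\big).
\end{equation}
The semigroup $e^{s\mathcal K}$ is conjugate to a heat semigroup, so it is a contraction on $L^\infty$. Expanding in Fourier series when $\kappa s\ge1$, we obtain
\begin{equation}\label{heat}
\|e^{s\mathcal K}h^\sharp\|_{L^\infty}\le Ce^{-c\kappa s}\|h^\sharp\|_{L^\infty}.
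\end{equation}

Consider smooth initial data that are bounded uniformly in $\eps$. By Lemma \ref{alg}(d), $\tau$ stays bounded. By \eqref{Weq}, so does $W$. Since $|f|\le C(1+|S|)$, estimate \eqref{heat} gives
\[
\|S^\sharp(s)\|_{L^\infty}\le C(e^{-c\kappa s}+\kappa^{-1})
\]
for small $\eps$. The solutions of the semilinear system \eqref{fast} are therefore global and smooth. As $w=W+\theta^{-1}(S^\sharp-\Pi\tau^\sharp)$, for $s\ge1$ we have
\begin{equation}\label{nonlocal}
\dot\tau=\Phi_{W(s)}(\tau)+O(\kappa^{-1}),\qquad\Phi_W(\tau):=f\big(\tau,W-\theta^{-1}\Pi\tau^\sharp\big),
\end{equation}
uniformly in $z$. The velocity has mean zero, and an integration by parts gives
\begin{equation}\label{vel}
u^\eps=-Je^{yJ}W+O(k^{-1}).
\end{equation}

Let $W_0\in(r_-,r_+)$ and $\tau_*=\cT(W_0)$. By Lemma \ref{alg}(c), $\Gamma=\Gamma(W_0)$ has a simple eigenvalue $\lambda>0$, and its other eigenvalues have negative real part. Let $\be$ be a real eigenvector for $\lambda$. We have $\Pi\be\neq0$, since otherwise $\lambda$ would be an eigenvalue of $-A(W_0)$. The linearization of $\Phi_{W_0}$ at $\tau_*$ acts as $-A(W_0)$ on constants and as $\Gamma$ on functions of mean zero.

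Fix $\alpha\in(0,1)$, and put $E=[0,2\pi\alpha]$ and $\varphi=\mathbf 1_E-\alpha$. If $|W|$ lies in the domain of $\Sigma_\alpha$, define
\[
\tau_W=\cT\big(w_+W/|W|\big)\ \text{ on }E,\qquad\tau_W=\cT\big(w_-W/|W|\big)\ \text{ off }E,\qquad w_\pm=w_\pm(\Sigma_\alpha(|W|)).
\]
This state depends smoothly on $W$, and
\begin{equation}\label{two}
\Phi_W(\tau_W)=0,\qquad\theta W+\langle\Pi\tau_W\rangle=\Sigma_\alpha(|W|)\,W/|W| .
\end{equation}
The next lemma connects the uniform state to this banded state. It is proved in Section \ref{sec-het}.

\begin{lem}\label{hetero}
There are $\alpha_0>0$ and $r_1\in(r_-,r_+)$ such that the following holds for $W_0\in(r_-,r_1)$ and $\alpha\in[\alpha_0,2\alpha_0]$.

\textup{(a)} $W_0$ lies in the domain of $\Sigma_\alpha$, and $\Sigma_\alpha(W_0)<\Sigma(W_0)$.

\textup{(b)} The linearization of $\Phi_{W_0}$ at $\tau_{W_0}$ generates an exponentially decaying semigroup on $L^\infty$.

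\textup{(c)} Choose the sign of $\be$ suitably. For small $a>0$ the equation $\dot\tau=\Phi_{W_0}(\tau)$ has a solution $\tau^a$ on $\R$ such that, in $L^\infty$,
\[
\tau^a(s)=\tau_*+ae^{\lambda s}\varphi\,\be+O(a^2e^{2\lambda s})\ \text{ for }s\le0,\qquad\tau^a(s)\to\tau_{W_0}\ \text{ as }s\to\infty .
\]
\end{lem}

\subsection{Proof of Theorem \ref{th2}: Growth of an exponentially small stress}

\begin{lem}\label{growth}
Let $W_0\in(r_-,r_+)$. There are $a_0,C>0$ with the following property. Let $0<a\le a_0$, and let $\varphi'$ be a real trigonometric polynomial with mean zero and $|\varphi'|\le1$. For small $\eps$, system \eqref{fast} has a solution such that:

\textup{(a)} $w(0)=W_0$, and $\tau(0)-\tau_*$ is a trigonometric polynomial of degree at most $\deg\varphi'$, bounded by $e^{-\lambda s_1/2}$;

\textup{(b)} uniformly for $-s_1\le s\le0$, as $\eps\to0$,
\[
\|\tau(s_1+s)-\tau_*-ae^{\lambda s}\varphi'\be\|_{L^\infty}\le Ca^2e^{9\lambda s/5}+o(1).
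\]
\end{lem}

\begin{proof}
Write $X=(S,\tau)$. Let $\bar X$ be the solution independent of $z$ with $w(0)=W_0$ and $\tau(0)=\tau_*$. By \eqref{Weq} and the stability of $-A(W_0)$, it stays within $O(\eps s_1)=o(1)$ of its initial value on $[0,s_1]$. The linearization of \eqref{fast} at $\bar X$ has the form
\begin{equation}\label{linfast}
\dot S=\mathcal KS+O(|S|+|\tau|),\qquad\dot\tau=\Gamma\tau+O(|S|)+o(1)|\tau|,
\end{equation}
where the error terms are linear, with coefficients independent of $z$.

We first show that its propagator satisfies
\begin{equation}\label{prop}
\|\mathcal P(s,s')\|_{L^\infty\to L^\infty}\le Ce^{3\lambda(s-s')/2},\qquad0\le s'\le s\le s_1 .
\end{equation}
On constants, use the variables $(w,\tau)$. The system is then an $o(1)$ perturbation of $\dot w=0$, $\dot\tau=-A(W_0)\tau+B(W_0)w$, whose spectrum lies in the closed left half-plane. On functions of mean zero, let $N_S$ and $N_\tau$ be the suprema of $e^{-3\lambda(s-s')/2}|S|$ and $e^{-3\lambda(s-s')/2}|\tau|$. Duhamel's formula and \eqref{heat} give
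\[
N_S\le C\|S(s')\|_{L^\infty}+C\kappa^{-1}(N_S+N_\tau),\qquad N_\tau\le C\|\tau(s')\|_{L^\infty}+CN_S+o(1)N_\tau .
\]
This proves \eqref{prop}.

For $n\ne0$, let $Y_n=(S_n,\tau_n)e^{inz}$ be the solution of \eqref{linfast} with $\tau_n(0)=\be$ and $S_n(0)=\Pi\be$. Its $w$ component vanishes initially. Write $\tau_n=x_n\be+\varrho_n$, with $\varrho_n$ in the stable subspace of $\Gamma$. For a large constant $C_3$, suppose that on some initial interval
\[
|\varrho_n|\le|x_n|,\qquad|S_n|\le C_3(e^{-c\kappa s}+\kappa^{-1})|x_n| .
\]
Then $\dot x_n/x_n=\lambda+O(e^{-c\kappa s})+o(1)$. In particular $|x_n(s')|\le2|x_n(s)|$ for $s'\le s$. Duhamel's formula now gives $|\varrho_n|=o(1)|x_n|$, and it gives the bound for $S_n$ with $C_3/2$ in place of $C_3$. By continuity, these estimates hold on $[0,s_1]$. Hence
\[
x_n(s)/x_n(s_1)=\exp\big(-(\lambda+o(1))(s_1-s)+o(1)\big).
\]
Set $Y=a\sum_n\widehat{\varphi'}(n)\,Y_n/x_n(s_1)$. This is a finite sum and a real solution of \eqref{linfast}. The estimates just proved give
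\[
\big\|Y(s)-\big(0,\,ae^{\lambda(s-s_1)}\varphi'\be\big)\big\|_{L^\infty}\le o(1)\,e^{9\lambda(s-s_1)/10},\qquad0\le s\le s_1 .
\]
In particular $\|Y(s)\|_{L^\infty}\le Cae^{9\lambda(s-s_1)/10}$ for small $\eps$, with $C$ independent of $a$ and $\varphi'$.

Let $X$ solve \eqref{fast} with $X(0)=\bar X(0)+Y(0)$. Then (a) holds. The nonlinearity in \eqref{fast} is quadratic, and $9/5>3/2$. So Duhamel's formula, \eqref{prop} and a continuity argument give
\[
\|X-\bar X-Y\|_{L^\infty}\le Ca^2e^{9\lambda(s-s_1)/5}
\]
on $[0,s_1]$, provided $a_0$ is small. This proves (b).
\end{proof}

\subsection{Completing the proof of Theorem \ref{th2}}

In the original variables, $\tau_0^\eps-\cT(\p_yu_0)$ has frequencies at most $k\deg\varphi'+2$ and size at most $Ce^{-\lambda s_1/2}$. The family is therefore almost prepared whenever $\deg\varphi'\le\eps^{-1/24}$.

For (i), take $\varphi'=\cos z$ and $a$ small. At $s=s_1$, that is, at $t=\eps^{1/4}$, Lemma \ref{growth} gives
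\[
w=W_0-\theta^{-1}a\cos z\,\Pi\be+O(a^2)+o(1).
\]
Since $W_*(\eps^{1/4})\to W_0$, this proves (i).

For (ii), let $W_0$ and $\alpha$ be as in Lemma \ref{hetero}, and let $\eta>0$ be small.

\medskip\noindent$\bullet$ \underline{Formation of the bands.}
On bounded subsets of $L^\infty$, the map $\Phi_{W_0}$ is Lipschitz for the $L^1$ norm. Within distance $Ca$ of $\tau_*$ in $L^\infty$, it differs from its linearization by a map whose $L^1$ Lipschitz constant is $O(a)$. The linearization generates a semigroup bounded by $Ce^{\lambda s}$ on $L^1$. Fix $a$ so small that the $O(a)$ term raises this rate to at most $3\lambda/2$.

Choose $s_+>0$ with $\|\tau^a(s_+)-\tau_{W_0}\|_{L^\infty}\le\eta^2/2$. Let $\varphi'$ be a Fej\'er mean of $\varphi$, let $\tau$ be the solution of Lemma \ref{growth}, and let $s_->0$. By Lemmas \ref{hetero}(c) and \ref{growth}(b),
\[
\|\tau(s_1-s_-)-\tau^a(-s_-)\|_{L^1}\le C\big(e^{-9\lambda s_-/5}+\|\varphi-\varphi'\|_{L^1}\big)+o(1).
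\]
For $s\le2s_1$ we have $W(s)=W_0+o(1)$. So \eqref{nonlocal} says that $\dot\tau=\Phi_{W_0}(\tau)+o(1)$ for $1\le s\le 2s_1$. Apply Gronwall's lemma on $[-s_-,0]$, where both solutions are within $Ca$ of $\tau_*$, and then on $[0,s_+]$. With $s_2=s_1+s_+$ we obtain
\[
\|\tau(s_2)-\tau^a(s_+)\|_{L^1}\le C(s_+)\,e^{3\lambda s_-/2}\big(e^{-9\lambda s_-/5}+\|\varphi-\varphi'\|_{L^1}\big)+o(1).
\]
Take $s_-$ large, then $\varphi'$ close to $\varphi$ in $L^1$, and then $\eps$ small. We arrive at
\begin{equation}\label{close}
\|\tau(s_2)-\tau_{W_0}\|_{L^1}\le\eta^2 .
\end{equation}

\medskip\noindent$\bullet$ \underline{Persistence of the bands.}
By \eqref{close}, the set $\mathcal B=\{z:|\tau(s_2)-\tau_{W_0}|>\eta\}$ has normalized measure at most $\eta$. For $s\ge s_2$ let $\tau'$ solve, at each point $z$,
\[
\dot\tau'=f\big(\tau',\theta^{-1}(S-\Pi\tau')\big),
\]
where $S$ is the total stress of the exact solution. As initial value we take $\tau(s_2)$ off $\mathcal B$ and $\tau_{W_0}$ on $\mathcal B$. Then $\tau'=\tau$ off $\mathcal B$ for all $s\ge s_2$. Both $\tau$ and $\tau'$ are bounded by Lemma \ref{alg}(d). Consequently
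\begin{equation}\label{Sprime}
S=\theta W+\langle\Pi\tau'\rangle+O(\eta+\kappa^{-1}),
\end{equation}
and hence $\dot\tau'=\Phi_{W(s)}(\tau')+O(\eta+\kappa^{-1})$ in $L^\infty$.

Put $d=\tau'-\tau_{W(s)}$, and let $\mathcal L$ be the linearization in Lemma \ref{hetero}(b). By \eqref{Weq}, $\dot W=O(\eps)$ and $|W-W_0|\le CT$ for $\eps s\le T$. Using \eqref{two} we find, in $L^\infty$,
\[
\dot d=\mathcal Ld+O\big(T\|d\|_{L^\infty}+\|d\|_{L^\infty}^2+\eta+\kappa^{-1}+\eps\big),\qquad\|d(s_2)\|_{L^\infty}\le\eta+o(1).
\]
The semigroup of $\mathcal L$ decays exponentially. So there is $T>0$, independent of $\eta$, such that $\|d\|_{L^\infty}\le C\eta+o(1)$ for $s_2\le s\le T/\eps$. By \eqref{Weq}, \eqref{two} and \eqref{Sprime},
\[
\frac{dW}{dt}=-\Sigma_\alpha(|W|)\frac W{|W|}+O(\eta)+o(1),\qquad\eps s_2\le t\le T .
\]
Since $\eps s_2\to0$, we conclude that $\sup_{[0,T]}|W-W_\alpha|\le C\eta+o(1)$.

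Now let $\eta=\eta(\eps)\to0$ slowly enough that all the $o(1)$ terms still tend to zero and $\deg\varphi'\le\eps^{-1/24}$. By \eqref{vel}, $u^\eps\to W_\alpha(t)(\sin y,-\cos y)$ uniformly. The inequality $\Sigma_\alpha(W_0)<\Sigma(W_0)$ is Lemma \ref{hetero}(a). Strict monotonicity in $\alpha$ follows from \eqref{Sa}, because $w_+>w_-$ and both are increasing. This proves Theorem \ref{th2}. \qed

\subsection{Proof of Lemma \ref{hetero}}\label{sec-het}

A state equal to $\tau_1$ on $E$ and to $\tau_2$ off $E$ keeps this form, and it evolves by
\begin{equation}\label{twolevel}
\dot\tau_i=f(\tau_i,w_i),\qquad w_i=W-\theta^{-1}\Pi\big(\tau_i-\alpha\tau_1-(1-\alpha)\tau_2\big),\qquad i=1,2 .
\end{equation}
We regard \eqref{twolevel} as a finite-dimensional system with real parameters $(\alpha,W)$ near $(0,r_-)$. Its equilibria satisfy $\tau_i=\cT(w_i)$. The planar stresses, defined by
\[
\tau_{12}=\tau_{22}=\tau_{23}=0,\qquad(1+b)\tau_{11}+(1-b)\tau_{33}=0,
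\]
form an invariant subspace. On it the shears $w_i$ are real. In the coordinates $q=\tau_{13}$ and $N=(1+b)\tau_{11}$, the equation $\dot\tau=f(\tau,w)$ reads, by \eqref{qN},
\begin{equation}\label{planar}
\dot q=-q+(\beta-N)w,\qquad\dot N=-N+\sigma qw .
\end{equation}
The planar equilibria of \eqref{twolevel} satisfy $\Sigma(w_1)=\Sigma(w_2)$ and $\alpha w_1+(1-\alpha)w_2=W$.

\medskip\noindent$\bullet$ \underline{The case $(\alpha,W)=(0,r_-)$.}
Consider a nonconstant planar orbit that tends to the uniform state $(\cT(r_-),\cT(r_-))$ as $s\to-\infty$. Here $w_2=r_-$, so $\tau_2$ solves a stable linear equation. Being bounded backward in time, it equals $\cT(r_-)$. Then $\tau_1$ solves \eqref{planar} with $\theta w+q=S_*:=\Sigma(r_-)$. For $\chi=\log w$, eliminating $N$ gives
\[
\theta\ddot\chi+\Big(\theta+\frac{S_*}w\Big)\dot\chi+\mathcal V'(\chi)=0,\qquad\mathcal V'(\chi)=\frac{1+\sigma w^2}{w}\big(\Sigma(w)-S_*\big).
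\]
The potential $\mathcal V$ tends to $+\infty$ as $\chi\to\pm\infty$. Its only critical points are $w=r_-$ and $w=w^*$, where $w^*>r_+$ is the other root of $\Sigma=S_*$. The energy $\frac\theta2\dot\chi^2+\mathcal V$ decreases strictly from its limit $\mathcal V(\log r_-)$ at $s=-\infty$. By LaSalle's principle, the orbit converges to $P_\infty=(\cT(w^*),\cT(r_-))$.

The linearization of the full system \eqref{twolevel} at $P_\infty$ is triangular, with diagonal blocks $\Gamma(w^*)$ and $-A(r_-)$. By Lemma \ref{alg}, $P_\infty$ is a hyperbolic sink. For $(\alpha,W)$ near $(0,r_-)$ it continues to a planar hyperbolic sink $P_\infty(\alpha,W)$, which attracts a fixed neighbourhood of $P_\infty$.

\medskip\noindent$\bullet$ \underline{Leaving the uniform state.}
At the uniform state, the linearization of the planar system is $-A(W)$ on the mean and $\Gamma(W)$ on the difference $\tau_1-\tau_2$. For $W=r_-$ it has a simple zero eigenvalue, and its other eigenvalues are stable. By the centre manifold theorem with parameters \cite{Va}, there is a locally invariant curve through the uniform state that depends continuously on $(\alpha,W)$ and carries a continuously varying flow. It contains every orbit that stays near the uniform state for all negative times. The centre eigenvector has $\Pi(\tau_1-\tau_2)\ne0$, so the curve is parametrized by $x=w_1-w_2\in[-x_0,x_0]$.

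Since $\sigma r_-^2<3$, we have $\Sigma''(r_-)<0$. Take $x_0$ small, $0\le\alpha\le1/4$, and $W\ge r_-$ close to $r_-$. For $0<x\le x_0$,
\[
\Sigma(w_1)-\Sigma(w_2)=\int_{-\alpha x}^{(1-\alpha)x}\Sigma'(W+r)\,dr\le\int_{-\alpha x}^{(1-\alpha)x}\Sigma'(r_-+r)\,dr<0 .
\]
So there is no equilibrium on the part $0<x\le x_0$ of the curve. For $W>r_-$ the uniform state is repelling along the curve, and hence $\dot x>0$ on $(0,x_0]$. By continuity, $\dot x>0$ there for $(\alpha,W)=(0,r_-)$ as well.

Let $P(\alpha,W)$ be the point of the curve with $x=x_0$. By the previous step, the orbit through $P(0,r_-)$ converges to $P_\infty$. By continuous dependence, the orbit through $P(\alpha,W)$ converges to $P_\infty(\alpha,W)$ whenever $0\le\alpha\le2\alpha_0$ and $r_-<W<r_1$, provided $\alpha_0$ and $r_1-r_-$ are small. This orbit is a branch of the one-dimensional unstable manifold of the uniform state. That manifold is smooth and tangent to $\varphi\,\be$. Parametrizing it by time gives the expansion in (c).

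\medskip\noindent$\bullet$ \underline{The final state.}
At $P_\infty(\alpha,W)$, the shear $w_1$ is close to $w^*$, and $w_2=W-\alpha(w_1-W)/(1-\alpha)$. Keep $\alpha_0$ fixed and decrease $r_1-r_-$. For $\alpha\in[\alpha_0,2\alpha_0]$, the number $r_--w_2$ is then bounded below by a positive constant, while $\Sigma(W)$ is as close to $\Sigma(r_-)$ as we wish. Hence $w_2<r_-$ and $\Sigma(w_2)<\Sigma(W)$. This proves (a). It also shows that $P_\infty(\alpha,W_0)$ is the state $\tau_{W_0}$, which completes (c).

For (b), split a perturbation into its averages over $E$ and over the complement of $E$, and a remainder with average zero on both sets. The averages evolve by the linearization of \eqref{twolevel} at its sink. The remainder evolves pointwise by $\Gamma(w_1)$ or $\Gamma(w_2)$. These matrices are stable by Lemma \ref{alg}(c), since $\Sigma'(w_1)$ and $\Sigma'(w_2)$ are positive. \qed

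\appendix
\section{The relaxation in simple shear}\label{appA}

\begin{lem}\label{alg}
Let $w\in\R^2$.

\textup{(a)} All eigenvalues of $A(w)$ have real part $1$, and $\Pi\cT(w)=\beta w/(1+\sigma|w|^2)$.

\textup{(b)} Suppose that $\Sigma'(|w|)>0$ and $\re\mu\ge0$. Then $(\theta+z)I+H(\mu)$ is invertible if $\mu=0$ and $\re z\ge0$, and also if $z=c\mu$ with $c\ge0$.

\textup{(c)} If $\Sigma'(|w|)>0$, all eigenvalues of $\Gamma(w)$ have negative real part. If $\Sigma'(|w|)\le0$, exactly one does not. It is real and simple, and it has the sign of $-\Sigma'(|w|)$.

\textup{(d)} If $|b|<1$ and $\dot\tau=f(\tau,w(s))$ for $s\ge0$, then $|\tau(s)|\le C(1+|\tau(0)|)$, with $C$ independent of the function $w(s)$.
\end{lem}

\begin{proof}
Let $K_w=\frac{1-b}2\,w\otimes e_3-\frac{1+b}2\,e_3\otimes w$. Then
\[
f(\tau,w)=-\tau+K_w\tau+\tau K_w^T+\beta(w\otimes e_3+e_3\otimes w).
\]
The eigenvalues of $K_w$ are $0$ and $\pm\frac i2\sqrt\sigma|w|$. This gives the first claim in (a).

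Let $q=\Pi\tau$, let $\tau_h$ be the horizontal block of $\tau$, and put $N=\frac{1+b}2\tau_h-\frac{1-b}2\tau_{33}I$. The equation $\dot\tau=f(\tau,w)$ contains the closed subsystem
\begin{equation}\label{qN}
\dot q=-q+(\beta I-N)w,\qquad\dot N=-N+\frac\sigma4(w\otimes q+q\otimes w)+\frac\sigma2(w\cdot q)I .
\end{equation}
After a rotation we may assume $w=(r,0)$. Put $\gamma^2=\sigma r^2$ and $\nu=\beta/(1+\gamma^2)$. The equilibrium is $q=\nu w$, $N=\nu\gamma^2\operatorname{diag}(1,\frac12)$, which completes (a).

The linearization of \eqref{qN} splits into the pairs $(q_1,N_{11})$ and $(q_2,N_{12})$. Solving them gives $H=\operatorname{diag}(H_1,H_2)$, with
\[
H_1(\mu)=\nu\,\frac{\mu+1-\gamma^2}{(1+\mu)^2+\gamma^2},\qquad H_2(\mu)=\nu\,\frac{(1+\gamma^2/2)\mu+1+\gamma^2/4}{(1+\mu)^2+\gamma^2/4}.
\]
Each entry has the form $(n_1\mu+n_0)/(\mu^2+2\mu+d)$, with $d\ge1$, $n_1>0$ and $n_0\le n_1$. Also $\theta+H_1(0)=\Sigma'(r)$ and $\theta+H_2(0)=\theta+\nu>0$. This proves (b) when $\mu=0$.

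When $z=c\mu$, the equation $\theta+z+H_i(\mu)=0$ is
\begin{equation}\label{cubic}
c\mu^3+(2c+\theta)\mu^2+(cd+2\theta+n_1)\mu+\theta d+n_0=0 .
\end{equation}
The constant term is $d(\theta+H_i(0))$, which is positive if $\Sigma'(r)>0$. Moreover
\[
(2c+\theta)(cd+2\theta+n_1)>c(\theta d+n_0).
\]
By the Routh--Hurwitz criterion all roots have negative real part, for $c>0$ and also for $c=0$. This proves (b).

For (c), note that $\det(\mu-\Gamma)=\det(\mu+A)\det(I+H(\mu)/\theta)$. So the eigenvalues of $\Gamma$ with $\re\mu>-1$ are roots of the two quadratics \eqref{cubic} with $c=0$, with the same multiplicities. All their coefficients are positive, except possibly the constant term $d\,\Sigma'(r)$ of the first one.

For (d), let $\tau_\infty=-\frac{2\beta}{1-b}e_3\otimes e_3$. Then
\[
f=-\tau+K_w(\tau-\tau_\infty)+(\tau-\tau_\infty)K_w^T .
\]
With $O=\operatorname{diag}\big(1,1,\sqrt{(1-b)/(1+b)}\big)$, the matrix $OK_wO^{-1}$ is skew for every $w$. Hence the Frobenius norm $n=|O(\tau-\tau_\infty)O|$ satisfies $\dot n\le-n+|O\tau_\infty O|$.
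\end{proof}

\section{Estimates in analytic spaces}

\begin{lem}\label{comp}
Let $w$ range over a bounded set of real fields in $\cA_r$, with $|w|\le R$. Let $h$ be holomorphic and bounded on a complex neighbourhood of the real ball $\{|w|\le R\}$. Then there is $r'>0$, depending only on the set and the neighbourhood, such that $w\mapsto h(w)-h(0)$ is bounded and Lipschitz into $\cA_{r'}$, with bounds proportional to $\sup|h|$.
\end{lem}

\begin{proof}
The fields $w$ extend holomorphically to a complex strip, with bounded gradients, and their complex translates are bounded in $L^2$. On a thinner strip their values lie in a smaller convex neighbourhood of the ball, where $h$ is Lipschitz by Cauchy's estimate. The Paley--Wiener theorem gives the result.
\end{proof}

By Lemma \ref{alg}(a), this applies to $\cT$ and $B$. It also applies to $e^{s/2}e^{-sA(w)}$, uniformly in $s\ge0$, because the spectrum of $A(w)$ lies in $\{\re\mu>3/4\}$ for $w$ near a real ball.

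\begin{lem}
Let $m$ be as in \eqref{weight}, with $\rho+4/L\le\bar r/2$, and let $0\le j\le4$. Let $a$ be a constant plus an element of $\cA_{\bar r}$, and let $\|a\|_*$ be the sum of the two norms. Then, with $C$ independent of $\rho,L,\Lambda,t$,
\begin{gather}
\|hh'\|_j\le C\big(\|h\|_j\|h'\|_2+\|h\|_2\|h'\|_j\big),\label{prod}\\
\|ah\|_j\le C\|a\|_*\|h\|_j,\qquad\|[m\omega^3,a]h\|_{L^2}\le C(\rho+L^{-1})\|a\|_*\|h\|_3 .\label{comm1}
\end{gather}
If $\chi$ is a constant plus an element of $H^3(\Omega)$, and the symbol $\mathfrak m$ is Lipschitz on $\R^3$, then
\begin{equation}\label{comm2}
\|[\mathfrak m(D),\chi]h\|_{L^2}\le C_\chi\operatorname{Lip}(\mathfrak m)\,\|h\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Since $\Lambda Lt\le1$, we have $m(\Xi+\Xi')\le e\,m(\Xi)m(\Xi')$. Also $\omega^j(\Xi+\Xi')\le C(\omega^j(\Xi)+\omega^j(\Xi'))$, and $\omega^{-2}$ is square integrable in three dimensions. Young's inequality gives \eqref{prod}.

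The function $\log(m\omega^j)$ is Lipschitz in $\Xi$ with constant $\rho+j/L$. Hence
\[
\big|m\omega^j(\Xi+\Xi')-m\omega^j(\Xi)\big|\le(\rho+j/L)\,|\Xi'|\,e^{\bar r|\Xi'|/2}\,m\omega^j(\Xi),
\]
and \eqref{comm1} follows from Young's inequality. In the same way, \eqref{comm2} holds with $C_\chi=C\||\Xi|\hat\chi\|_{L^1}$.
\end{proof}

\end{document}
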